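\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[a4paper]{geometry}

\numberwithin{equation}{section}
\newcommand{\re}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\meas}{\operatorname{meas}}
\newcommand{\hold}{\mbox{\textup{H\"{o}ld}}_{\alpha}}
\newcommand{\qed}{{\penalty 10000\mbox{$\quad\Box$}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{thmbibl}{Theorem}
\renewcommand{\thethmbibl}{\Alph{thmbibl}}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{ex}[thm]{Example}

\title{Monotonicity intervals and a short proof of the optimal regularity of roots of real functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ghisi and Gobbino proved that a continuous $(k+\alpha)$-th root of a function $g$ of class $C^{k,\alpha}$ has its derivative in weak $L^{p}$, where $p$ is the exponent conjugate to $k+\alpha$. We give a short proof of their theorem, with the same scale invariant estimate and an explicit constant.

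We apply Chebyshev's inequality on each interval where $g'$ does not vanish, and we add the resulting bounds by means of Rolle's theorem. No inequality of Glaeser type is needed.

The argument still works if $g^{(k)}$ is only continuous with finite $(1/\alpha)$-variation.

\bigskip

\noindent{\bf Mathematics Subject Classification 2020 (MSC2020):} 26A46, 26A45, 26D10, 46E35.
\end{abstract}

\section{Introduction}

Let $g$ be a function of class $C^{1}$ on an interval, with $0<|g'|\leq m$, and let $u:=|g|^{1/2}$. Away from the possible zero of $g$ we have $2u|u'|=|g'|$, so that $|u'|>M$ forces $u<m/(2M)$. Since $u$ consists of at most two monotone pieces, the integral of $|u'|$ over the set where $u<m/(2M)$ is at most $m/M$. Therefore
\begin{equation}
	\meas\{|u'|>M\}\leq\frac{m}{M^{2}}
	\qquad\forall M>0.
	\label{intro:model}
\end{equation}
Thus, on an interval of monotonicity, a weak $L^{2}$ bound for the derivative of the square root requires no information on $g''$, and none on the length of the interval.

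We show that this observation leads quickly to the optimal regularity of roots of any order. The problem is the following. Given $g\in C^{k,\alpha}((a,b))$, and a continuous function $f$ with $|f|^{k+\alpha}=|g|$, how summable is $f'$?

F.~Colombini, E.~Jannelli and S.~Spagnolo~\cite{CJS} obtained $f'\in L^{1}$ for nonnegative $g$, and S.~Tarama~\cite{tarama} removed the sign condition. Higher summability for nonnegative $g$ is due to F.~Colombini and N.~Lerner~\cite{CL}. The complete answer is the main result of M.~Ghisi and M.~Gobbino~\cite{GG}, recalled below as Theorem~\ref{thmbibl:GG}: the derivative lies in weak $L^{p}$, with $1/p+1/(k+\alpha)=1$.

The proof in~\cite{GG} rests on higher order versions of the inequality of G.~Glaeser~\cite{glaeser}, which come from a compactness lemma for polynomials. They provide a pointwise majorant of $|f'|$ in each component of $\{gg'\neq 0\}$. The components are then sorted into two classes, and those of one class are enlarged to intervals with bounded overlap, so that the weak norms of the majorants can be summed. A.~Parusi\'nski and A.~Rainer~\cite[Section~4]{PR-opt} later derived the Glaeser inequalities from an interpolation inequality. As far as we know, the argument of~\cite{GG}, with either derivation of these inequalities, is the simplest proof available so far.

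Our proof dispenses with the pointwise majorant and with everything that leads to it. Let $r:=k+\alpha-1$. For each component $J$ of $\{g'\neq 0\}$, let $m_{J}$ be the supremum of $|g'|$ in $J$. There are two steps.
\begin{itemize}
	\item The argument for (\ref{intro:model}) shows that $J$ contributes at most $2m_{J}^{1/r}M^{-p}$ to the measure of $\{|f'|>M\}$ (Lemma~\ref{lemma:level}). Here $g$ need only be of class $C^{1}$.
	
	\item Rolle's theorem bounds the sum of the numbers $m_{J}^{1/r}$ (Lemma~\ref{lemma:sum}). It is enough to consider finitely many components at a time, so accumulation of zeroes needs no discussion.
\end{itemize}

The new point is the first step, which reduces the theorem to a statement about $g'$ alone. The idea of the second step is taken from~\cite{GG}, where Rolle's theorem and bounded overlap are applied to the zeroes of $gg'$ (see Proposition~3.6 and the proof of Theorem~2.2 there). It is also close to~\cite{CJS,tarama}: for $k\geq 2$ the finiteness of the sum would follow from Tarama's theorem applied to $g'$. Lemma~\ref{lemma:AC} below is a standard fact, and a variant of~\cite[Lemma~3.2]{GG}. We prove all three lemmas, and no result of the quoted papers enters our proofs.

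Theorem~\ref{thmbibl:GG} is also a basic tool for roots of polynomials with smooth coefficients. It is used in~\cite{PR-opt} to obtain their optimal Sobolev regularity, and in~\cite{PR-cont} to prove that they depend continuously on the coefficients in Sobolev spaces. We refer to the survey~\cite{PR-survey} for this subject.

Section~\ref{sec:statements} contains the statements, and section~\ref{sec:proofs} the proofs. Two examples and an open problem are collected in section~\ref{sec:ex}.

\section{Notations and statements}\label{sec:statements}

Throughout the paper $(a,b)$ is a bounded interval, $\meas$ is the Lebesgue measure, and $\|\cdot\|_{\infty}$ is the supremum norm in $(a,b)$. For $\alpha\in(0,1]$ we write
$$\hold(\varphi):=\sup_{a<x<y<b}\frac{|\varphi(y)-\varphi(x)|}{(y-x)^{\alpha}}.$$
The space $C^{k,\alpha}((a,b))$ consists of all $g\in C^{k}((a,b))$ such that $g,g',\ldots,g^{(k)}$ are bounded and $\hold(g^{(k)})$ is finite. A measurable function $\psi$ belongs to the weak Lebesgue space $L^{p}_{w}((a,b))$ when
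$$\|\psi\|_{p,w}^{p}:=\sup_{M>0}\,M^{p}\meas\{x\in(a,b):|\psi(x)|>M\}<+\infty.$$

The result that we reprove is~\cite[Theorem~2.2]{GG}.

\begin{thmbibl}[Ghisi and Gobbino]\label{thmbibl:GG}
	Consider an integer $k\geq 1$, a number $\alpha\in(0,1]$, a function $g\in C^{k,\alpha}((a,b))$, and a continuous function $f:(a,b)\to\re$ with
	\begin{equation}
		|f|^{k+\alpha}=|g|\quad\mbox{in }(a,b).
		\label{hp:fg}
	\end{equation}
	Define $p$ by $1/p+1/(k+\alpha)=1$.
	
	Then $f\in W^{1,q}((a,b))$ for all $q\in[1,p)$, its derivative belongs to $L^{p}_{w}((a,b))$, and
	\begin{equation}
		\|f'\|_{p,w}\leq C(k)\max\left\{
		\left[\hold(g^{(k)})\right]^{1/(k+\alpha)}(b-a)^{1/p},\ 
		\|g'\|_{\infty}^{1/(k+\alpha)}\right\},
		\label{th:GG}
	\end{equation}
	where $C(k)$ is a function of $k$ alone.
\end{thmbibl}

Our first statement involves no derivative beyond the first. Given $g\in C^{1}((a,b))$, let $\mathcal{C}$ be the family of connected components of the open set $\{g'\neq 0\}$. For $r>0$ we set
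$$m_{J}:=\sup_{J}|g'|\quad(J\in\mathcal{C}),
\qquad\qquad
S_{r}(g):=\sum_{J\in\mathcal{C}}m_{J}^{1/r}.$$

\begin{thm}[Roots of functions of class $C^{1}$]\label{thm:C1}
	Let $r>0$ and $p:=1+1/r$. Let $g\in C^{1}((a,b))$ satisfy $S_{r}(g)<+\infty$, and let $f:(a,b)\to\re$ be continuous with $|f|^{r+1}=|g|$.
	
	Then $f\in W^{1,q}((a,b))$ for all $q\in[1,p)$, and
	\begin{equation}
		\|f'\|_{p,w}^{p}\leq\frac{2}{(r+1)^{1/r}}\,S_{r}(g).
		\label{th:C1}
	\end{equation}
\end{thm}

The constant in (\ref{th:C1}) is sharp (Example~\ref{ex:sharp}). A bound for $S_{r}(g)$ then gives the main theorem.

\begin{thm}[Optimal regularity of roots]\label{thm:main}
	Let $k$, $\alpha$, $f$, $g$, $p$ satisfy the assumptions of Theorem~\ref{thmbibl:GG}, and let $r:=k+\alpha-1$.
	
	Then $f\in W^{1,q}((a,b))$ for all $q\in[1,p)$, and
	\begin{equation}
		\|f'\|_{p,w}^{p}\leq 2k\left\{
		\left[\hold(g^{(k)})\right]^{1/r}(b-a)+\|g'\|_{\infty}^{1/r}\right\}.
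		\label{th:main}
	\end{equation}
	In particular, Theorem~\ref{thmbibl:GG} holds with $C(k)=4k$.
\end{thm}

By~\cite[Examples~4.3 and~4.4]{GG}, one cannot replace $L^{p}_{w}$ with $L^{p}$, nor lower the H\"older exponent of $g^{(k)}$. The version in several variables~\cite[Theorem~2.3]{GG} is deduced there from Theorem~\ref{thmbibl:GG} by sectioning, and we do not repeat that deduction.

Finally, the H\"older constant can be replaced by a weaker quantity of the same homogeneity. The $(1/\alpha)$-variation of a function $\varphi$ is
$$V_{\alpha}(\varphi):=\sup\Big(\sum_{j}|\varphi(y_{j})-\varphi(x_{j})|^{1/\alpha}\Big)^{\alpha},$$
where the supremum runs over all finite families of pairwise disjoint intervals $[x_{j},y_{j}]\subseteq(a,b)$. Note that $V_{\alpha}(\varphi)\leq\hold(\varphi)\,(b-a)^{\alpha}$.

\begin{thm}[Highest derivative of finite variation]\label{thm:var}
	Let $k$, $\alpha$, $p$ be as above. Let $g\in C^{k}((a,b))$ satisfy $V_{\alpha}(g^{(k)})<+\infty$, and let $f$ be a continuous solution of (\ref{hp:fg}).
	
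	Then $f\in W^{1,q}((a,b))$ for all $q\in[1,p)$, and
	\begin{equation}
		\|f'\|_{p,w}\leq 4k\left[\max\left\{
		V_{\alpha}(g^{(k)})\,(b-a)^{k-1},\ \|g'\|_{\infty}\right\}\right]^{1/(k+\alpha)}.
		\label{th:var}
	\end{equation}
\end{thm}

For $\alpha=1$ this covers every $g\in W^{k+1,1}((a,b))$. We have not found this extension in the literature. It plays no role in the proof of Theorem~\ref{thm:main}.

\section{Proofs}\label{sec:proofs}

\subsection{Technical preliminaries}

Let $g$ be of class $C^{1}$, and let $f$ be continuous with $|f|^{r+1}=|g|$. In the open set $\Omega_{0}:=\{f\neq 0\}=\{g\neq 0\}$ the signs of $f$ and $g$ are locally constant. Hence $f\in C^{1}(\Omega_{0})$, and
\begin{equation}
	(r+1)\,|f|^{r}\,|f'|=|g'|\quad\mbox{in }\Omega_{0}.
	\label{eqn:chain}
\end{equation}
We denote by $\psi$ the function equal to $f'$ in $\Omega_{0}$, and to $0$ elsewhere.

\begin{lemma}[Integration across zeroes]\label{lemma:AC}
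	If $\psi\in L^{1}((a,b))$, then
	$$f(y)-f(x)=\int_{x}^{y}\psi(t)\,dt
	\qquad\mbox{whenever }a<x<y<b.$$
\end{lemma}

\paragraph{\textmd{\emph{Proof}}}
If $f$ has no zeroes in $(x,y)$, this is the fundamental theorem of calculus. Otherwise, let $x_{0}$ and $y_{0}$ be the first and the last zero of $f$ in $[x,y]$. The first case applies to $(x,x_{0})$, to $(y_{0},y)$, and to each component of $\Omega_{0}\cap(x_{0},y_{0})$. Since $f$ vanishes at both endpoints of these components, the integral of $\psi$ over each of them is zero. Thus $\int_{x_{0}}^{y_{0}}\psi=0=f(y_{0})-f(x_{0})$, and we add the three pieces.\qed

\subsection{Key estimates}

\begin{lemma}[One interval of monotonicity]\label{lemma:level}
	In the setting of Theorem~\ref{thm:C1}, for every $J\in\mathcal{C}$ and every $M>0$ we have
	$$M^{p}\meas\{x\in J:|\psi(x)|>M\}\leq 2\left(\frac{m_{J}}{r+1}\right)^{1/r}.$$
\end{lemma}

\paragraph{\textmd{\emph{Proof}}}
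Let $E$ be the set on the left. By (\ref{eqn:chain}), at every point of $E$ we have
$$0<|f|<\rho:=\left(\frac{m_{J}}{(r+1)M}\right)^{1/r}.$$
Since $g$ is strictly monotone in $J$, the set $F:=\{x\in J:0<|f(x)|<\rho\}$ consists of at most two intervals, one where $g>0$ and one where $g<0$. In each of them $|f|$ is monotone with values in $(0,\rho)$, so that the integral of $|f'|$ over it is at most $\rho$. Therefore
$$M\meas(E)\leq\int_{F}|f'(x)|\,dx\leq 2\rho.$$
It remains to multiply by $M^{1/r}=M^{p-1}$.\qed

\begin{lemma}[Sum over all intervals]\label{lemma:sum}
	Let $g\in C^{k,\alpha}((a,b))$, $r:=k+\alpha-1$, and $H:=\hold(g^{(k)})$. Then
	$$S_{r}(g)\leq k\left\{H^{1/r}(b-a)+\|g'\|_{\infty}^{1/r}\right\}.$$
\end{lemma}

\paragraph{\textmd{\emph{Proof}}}
It suffices to bound the sum over finitely many components $J_{1},\ldots,J_{N}$, numbered so that their left endpoints satisfy $a_{1}<\ldots<a_{N}$. The points $a_{2},\ldots,a_{N}$ lie in $(a,b)$, hence they are zeroes of $g'$.

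There are at most $k$ indices $i>N-k$, and they contribute at most $k\|g'\|_{\infty}^{1/r}$.

For $1\leq i\leq N-k$, consider the interval $I_{i}:=(a_{i},a_{i+k}]\subseteq(a,b)$. Let $\ell_{i}$ be its length, and let $\omega_{i}$ be the oscillation of $g^{(k)}$ in it. This interval contains $J_{i}$ and the $k$ zeroes $a_{i+1},\ldots,a_{i+k}$ of $g'$. By Rolle's theorem, each of $g',\ldots,g^{(k)}$ vanishes somewhere in $I_{i}$. Applying the mean value theorem $k-1$ times, we find
\begin{equation}
	m_{J_{i}}\leq\sup_{I_{i}}|g'|
	\leq\ell_{i}^{k-1}\sup_{I_{i}}|g^{(k)}|
	\leq\ell_{i}^{k-1}\omega_{i}.
	\label{est:rolle}
\end{equation}
Since $\omega_{i}\leq H\ell_{i}^{\alpha}$, this gives $m_{J_{i}}^{1/r}\leq H^{1/r}\ell_{i}$.

Intervals $I_{i}$ whose indices are distinct and congruent modulo $k$ are disjoint. Hence $\sum_{i}\ell_{i}\leq k(b-a)$, and the indices $i\leq N-k$ contribute at most $kH^{1/r}(b-a)$.\qed

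\subsection{Regularity of roots}

\subsubsection*{Proof of Theorem~\ref{thm:C1}}

By (\ref{eqn:chain}), the function $\psi$ vanishes wherever $g'$ does. Summing Lemma~\ref{lemma:level} over $J\in\mathcal{C}$, we thus obtain (\ref{th:C1}) with $\psi$ in place of $f'$. For $1\leq q<p$ it follows that
$$\int_{a}^{b}|\psi(x)|^{q}\,dx\leq
(b-a)+q\,\|\psi\|_{p,w}^{p}\int_{1}^{+\infty}M^{q-1-p}\,dM<+\infty.$$
Now Lemma~\ref{lemma:AC} shows that $f$ is bounded and absolutely continuous, with distributional derivative $\psi$.\qed

\subsubsection*{Proof of Theorem~\ref{thm:main}}

With $r=k+\alpha-1$ we have $p=1+1/r$. Theorem~\ref{thm:C1} and Lemma~\ref{lemma:sum} give the Sobolev regularity of $f$ and estimate (\ref{th:main}). To obtain (\ref{th:GG}), we bound the sum in (\ref{th:main}) by twice its larger term and take $p$-th roots, using that $rp=k+\alpha$ and $(4k)^{1/p}\leq 4k$.\qed

\subsubsection*{Proof of Theorem~\ref{thm:var}}

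Let $V:=V_{\alpha}(g^{(k)})$ and $r:=k+\alpha-1$. Since $V$ is finite, $g^{(k)}$ is bounded, and hence so is $g'$. The proof of Lemma~\ref{lemma:sum} applies up to and including (\ref{est:rolle}). The intervals $I_{i}$ form $k$ families of disjoint intervals, so that
$$\sum_{i}\ell_{i}\leq k(b-a),
\qquad\qquad
\sum_{i}\omega_{i}^{1/\alpha}\leq kV^{1/\alpha}.$$
As $(k-1)/r+\alpha/r=1$, from (\ref{est:rolle}) and H\"older's inequality (not needed if $k=1$) we deduce
$$\sum_{i\leq N-k}m_{J_{i}}^{1/r}\leq
\Big(\sum_{i}\ell_{i}\Big)^{(k-1)/r}
\Big(\sum_{i}\omega_{i}^{1/\alpha}\Big)^{\alpha/r}
\leq k\left[V(b-a)^{k-1}\right]^{1/r}.$$
Therefore $S_{r}(g)\leq k[V(b-a)^{k-1}]^{1/r}+k\|g'\|_{\infty}^{1/r}$, and we conclude as in the previous proof.\qed

\section{Examples and open problem}\label{sec:ex}

\begin{ex}\label{ex:sharp}
	\begin{em}
		In $(-1,1)$, take $g_{\ep}(x):=x|x|^{r}+\ep x$ with $\ep>0$, and $f_{\ep}:=|g_{\ep}|^{1/(r+1)}$. Since $g_{\ep}'>0$, there is a single component, and $S_{r}(g_{\ep})=(r+1+\ep)^{1/r}$. Hence the right-hand side of (\ref{th:C1}) tends to $2$ as $\ep\to 0^{+}$.
		
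		On the other hand, $|f_{\ep}'(x)|\to 1$ for every $x\neq 0$, so that the lower limit of $\|f_{\ep}'\|_{p,w}^{p}$ is at least $2$. The constant in Theorem~\ref{thm:C1} is therefore the best possible for every $r>0$.
	\end{em}
\end{ex}

\begin{ex}\label{ex:no-glaeser}
	\begin{em}
		Fix $\beta\in(k,k+\alpha)$, and take $g(x):=(\max\{x,0\})^{\beta}$ in $(-1,1)$. Then $g^{(k)}$ is continuous, monotone and bounded, so Theorem~\ref{thm:var} applies, while Theorem~\ref{thmbibl:GG} does not. Both $g$ and $g'$ are nonnegative, and yet
		$$\frac{|g'(x)|^{k+\alpha}}{|g(x)|^{k+\alpha-1}}=
		\beta^{k+\alpha}x^{\beta-k-\alpha}\to+\infty
		\qquad\mbox{as }x\to 0^{+}.$$
		The local Glaeser inequality~\cite[Proposition~3.4]{GG} bounds this ratio at interior points when $g\in C^{k,\alpha}$ and $g$, $g'$ have constant sign. Thus it has no counterpart under the assumptions of Theorem~\ref{thm:var}.
	\end{em}
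\end{ex}

Our argument relies on the explicit relation (\ref{eqn:chain}), and it does not settle the following question, raised in~\cite{GG}.

\paragraph{Open problem}

Let $z$ be a continuous root of a monic polynomial of degree $k+1$ whose complex coefficients belong to $C^{k,1}((a,b))$. Does $z'$ belong to $L^{p}_{w}((a,b))$ for $p=1+1/k$?

\medskip

It is proved in~\cite{PR-opt} that $z'\in L^{q}((a,b))$ for all $q\in[1,p)$. The endpoint is listed as open in~\cite{PR-opt,PR-survey}, and we are not aware of a later solution.

\end{document}
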